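\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\intercal}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Pc}{P_{\mathrm{correct}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\boldsymbol{A}}
\newcommand{\mI}{\boldsymbol{I}}
\newcommand{\mQ}{\boldsymbol{Q}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vbeta}{\boldsymbol{\beta}}
\newcommand{\tz}{\widetilde{\vz}}

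\begin{document}

\title{A Short Proof of the Poisson Law for MIMO Detection with Box Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The box-relaxation decoder recovers a binary vector from noisy Gaussian measurements by rounding a least squares solution constrained to the cube. Hu and Lu proved that its number of bit errors is asymptotically Poisson, with total variation error $p^{-1/5}\operatorname{polylog}p$ in dimension $p$. This paper gives a short and elementary proof. When errors are rare, the decoder agrees with nonnegative least squares, and we compute the law of the latter exactly: outside a negligible event, it is the positive part of a standard Gaussian vector divided by one random scalar. The Poisson limit then follows from the law of small numbers for independent trials. The argument improves the error to $O(p^{-1/2}\log^2p)$, removes the separate restrictions on the noise variance and on the growth of the sampling ratio, and also gives the Gumbel transition for perfect recovery.
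\end{abstract}

\section{Introduction}

\subsection{Motivations}

In the standard model of MIMO detection, a receiver observes
\[
\vy=\mA\vbeta+\vw,
\]
where $\vbeta\in\{-1,1\}^p$ is the transmitted word, $\mA\in\R^{n\times p}$ is the known channel matrix, and $\vw$ is Gaussian noise of variance $\sigma_p^2$. We write $\delta_p=n/p$ for the sampling ratio. The box-relaxation decoder \cite{tan,ber,ser} computes
\begin{equation}\label{eq:box}
\vx^*\in\operatorname*{arg\,min}_{\vx\in[-1,1]^p}\|\vy-\mA\vx\|^2
\end{equation}
and outputs $\widehat{\vbeta}=\operatorname{sign}(\vx^*)$. Any measurable choice of minimizer and any convention for $\operatorname{sign}(0)$ may be used. The quantity of interest is the number of wrong bits,
\[
N_e=\#\{i:\widehat\beta_i\ne\beta_i\}.
\]

For fixed sampling ratio and noise variance, the limit of $N_e/p$ was found in \cite{ber,ser}. That limit does not tell us whether the whole word is decoded correctly. Hu and Lu \cite{hulu} settled this finer question by showing that $N_e$ is approximately Poisson when errors are rare. Their proof is long because the coordinates of $\vx^*$ have no closed form, and their near-independence must be established for events of probability about $1/p$ each.

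The purpose of this paper is to obtain that independence from an exact identity. Apart from an event of small probability, the coordinates of $\vx^*$ are built from independent Gaussian variables and a single common scale factor.

\subsection{Main Results}

Our standing assumptions are as follows.
\begin{enumerate}[label={(A.\arabic*)}]
\item\label{A1} The entries of $\mA$ are independent $\mathcal N(0,1/p)$ variables.
\item\label{A2} Every coordinate of $\vbeta$ equals $-1$.
\item\label{A3} $\vw\sim\mathcal N(\boldsymbol 0,\sigma_p^2\mI_n)$ is independent of $\mA$, and $\sigma_p>0$.
\item\label{A4} There is $\kappa>0$ such that $\delta_p\ge\frac12+\kappa$ for all large $p$.
\end{enumerate}
Assumption \ref{A2} costs no generality, since the law of $\mA$ is unchanged when columns change sign. The constants $C,C_0,C_1$, and those implicit in $O(\cdot)$ in the proofs, depend only on $\kappa$. The value of $C$ may change between occurrences.

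Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. As in \cite{hulu}, let $\tau_p$ be the minimizer over $\tau>0$ of
\begin{equation}\label{eq:F}
F_p(\tau)=\frac\tau2\Big(\delta_p-\frac12\Big)+\frac{\sigma_p^2}{2\tau}
+\frac\tau2\int_{2/\tau}^\infty\Big(x-\frac2\tau\Big)^2\varphi(x)\,dx,
\end{equation}
which exists and is unique (Appendix~\ref{app:tau}), and set
\[
\lambda_p=p\,\Phi(-1/\tau_p).
\]
We write $\mathscr P(\lambda)$ for the Poisson law of mean $\lambda$, and $\dTV(X,Y)=\sup_D\,[\P(Y\in D)-\P(X\in D)]$ for the total variation distance.

\begin{thm}\label{thm:main}
Under \ref{A1}--\ref{A4}, for all large $p$,
\begin{equation}\label{eq:main}
\dTV\big(N_e,\mathscr P(\lambda_p)\big)\le C\,(1+\lambda_p)\,\frac{\log^{3/2}p}{\sqrt p}.
\end{equation}
In particular, if $\limsup_{p\to\infty}\lambda_p/\sqrt{\log p}<\infty$, the distance is at most a constant multiple of $p^{-1/2}\log^2p$.
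\end{thm}

\begin{rem}
This contains the main theorem of Hu and Lu \cite[Theorem~1]{hulu}. They obtain the bound $p^{-1/5}\operatorname{polylog}p$ when $\lambda_p=O(\sqrt{\log p})$, assuming in addition that $\delta_p=O(\log p)$ and that $\sigma_p^2$ lies between constant multiples of $\log^{-2}p$ and $1$. They anticipated that the rate could be improved and that the lower bound on $\sigma_p^2$ was an artifact of the method. We do not claim that \eqref{eq:main} is optimal.
\end{rem}

The idea of the proof is as follows. Bit $i$ is wrong when $x_i^*$ moves a distance $1$ from $\beta_i$, whereas the constraint $x_i\le1$ matters only at distance $2$. When errors are rare, all these far constraints can be dropped. What remains is a nonnegative least squares problem, whose solution is an ordinary least squares fit on its support. For a prescribed support, each omitted column passes the optimality test with probability exactly $1/2$, independently of the fit. Summing over supports therefore gives the law of the entire solution.

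The same identity describes the probability of perfect recovery, $\Pc=\P(N_e=0)$. The next statement is \cite[Proposition~1]{hulu}, again without the additional assumptions on $\delta_p$ and $\sigma_p$.

\begin{prop}\label{prop:PT}
Assume \ref{A1}--\ref{A4}, and suppose that $\alpha_p=(\delta_p-\frac12)/(2\sigma_p^2\log p)$ tends to $\alpha^*\in[0,\infty]$. Then $\Pc\to1$ if $\alpha^*>1$, and $\Pc\to0$ if $\alpha^*<1$. If, for a fixed $x\in\R$,
\begin{equation}\label{eq:window}
\alpha_p=1-\frac{\log\log p}{2\log p}+\frac{x-\log\sqrt{4\pi}}{\log p},
\end{equation}
then $\Pc\to e^{-e^{-x}}$.
\end{prop}

\subsection{Related Work}

The works \cite{ber,ser} analyze \eqref{eq:box} with the convex Gaussian min-max theorem. They introduce the scalar problem \eqref{eq:F}, identify the role of $\delta_p-\frac12$ at low noise, and obtain asymptotic independence for a fixed number of bits. More recently, Papailiopoulos \cite{pap} showed that, for square systems, a different polynomial-time detector achieves perfect recovery at half the signal-to-noise ratio required by \eqref{eq:box}.

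The closest work is \cite{hulu}, which contains the only earlier proof of the Poisson law that we know. It reduces \eqref{eq:box} to a random scalar problem by a leave-one-out argument, proves that the scalar objective is uniformly close to a quadratic, and identifies the curvature through the Gaussian min-max theorem. It then proves approximate $k$-wise independence by leaving out $k$ columns and concludes with Bonferroni's inequalities. None of these steps is needed here. We do keep two ideas from \cite{hulu}: the picture of $N_e$ as nearly binomial, and the comparison of two error counts by checking that no coordinate falls near the decision threshold.

The ingredients of our identity are classical. Replacing a constraint set by its tangent cone is a standard device at low noise; see, \emph{e.g.}, \cite{oth}. Splitting an orthant-constrained Gaussian problem according to its support goes back at least to Kud\^o \cite{kudo}. The use of sign symmetry for random cones comes from Wendel \cite{wendel} and Cover and Efron \cite{ce}, and was applied to projected orthants and cubes by Donoho and Tanner \cite{dt}. In particular, the binomial law of the support size in Proposition~\ref{prop:law} is equivalent to the known formula for the expected intrinsic volumes of such cones \cite{hs,gkt}. Lemma~\ref{lem:ols} is a classical representation of the multivariate $t$ distribution; see \cite{dickey}. Our contribution is to combine these ideas into the joint law of all coordinates and to deduce Theorem~\ref{thm:main} from it. We prove the identity from scratch, and the only estimates we quote are the four textbook inequalities in Appendix~\ref{app:std}.

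\section{Roadmap of Analysis}

This section states three intermediate propositions and derives the main results from them. The first is proved in Section~\ref{sec:law} and the other two in Section~\ref{sec:est}.

\subsection{A Nonnegative Least Squares Problem}

Put $\vz^*=\vx^*-\vbeta$. By \ref{A2}, $\vz^*$ minimizes $\|\vw-\mA\vz\|^2$ over $[0,2]^p$. Bit $i$ is wrong if $z_i^*>1$ and correct if $z_i^*<1$. Dropping the upper constraints leads to
\begin{equation}\label{eq:nnls}
\min_{\vz\in[0,\infty)^p}\|\vw-\mA\vz\|^2 .
\end{equation}
If \eqref{eq:nnls} has a unique minimizer $\vz^\circ$, and $\vz^\circ\in[0,2]^p$, then clearly $\vz^*=\vz^\circ$.

To describe the law of $\vz^\circ$, take independent standard normal variables $g_1,\dots,g_p,h_1,\dots,h_{n+1}$ and define
\begin{equation}\label{eq:model}
K=\#\{i:g_i>0\},\qquad
T_k=\frac1{\sigma_p\sqrt p}\bigg(\sum_{j=1}^{n-k+1}h_j^2\bigg)^{1/2}\quad(0\le k<n).
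\end{equation}
On the event $\{K<n\}$, define $\tz\in\R^p$ by
\[
\widetilde z_i=\frac{\max\{g_i,0\}}{T_K}.
\]

\begin{prop}\label{prop:law}
Assume \ref{A1}--\ref{A3}, with any $n,p\ge1$. There is an event $E$ on which \eqref{eq:nnls} has a unique minimizer $\vz^\circ$, and such that for every Borel set $B\subset\R^p$,
\begin{equation}\label{eq:law}
\P(E,\ \vz^\circ\in B)=\P(K<n,\ \tz\in B).
\end{equation}
\end{prop}

This is the only step in which the random matrix is analyzed.

\subsection{A Nearly Deterministic Threshold}

We have $\widetilde z_i>1$ exactly when $g_i>T_K$, so these events are coupled only through the threshold $T_K$. Since $K$ is close to $p/2$, the threshold is close to the first of the two numbers
\[
s_p=\frac{\sqrt{\delta_p-1/2}}{\sigma_p},\qquad t_p=\frac1{\tau_p}.
\]

\begin{prop}\label{prop:conc}
Assume \ref{A4}. There is a constant $C_0$ such that, for all large $p$, with probability at least $1-4/p$,
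\[
K<n\quad\text{and}\quad|T_K/s_p-1|\le C_0\sqrt{(\log p)/p}.
\]
\end{prop}

When errors are rare, $s_p$ and $t_p$ are nearly equal, and moving the threshold from $T_K$ to $t_p$ is unlikely to change any decision. Let $G$ be the event that $K<n$ and that, for every $i$,
\[
\widetilde z_i\in(1,2]\ \text{ if }g_i>t_p,\qquad
\widetilde z_i\in[0,1)\ \text{ if }g_i\le t_p .
\]

\begin{prop}\label{prop:G}
Assume \ref{A4}. For all large $p$ such that $1+\lambda_p\le\sqrt p/\log p$,
\[
\P(G^c)\le C(1+\lambda_p)\,p^{-1/2}\log^{3/2}p .
\]
\end{prop}

\subsection{Proof of the Main Theorem}

We may assume $1+\lambda_p\le\sqrt p/\log p$, since otherwise the right side of \eqref{eq:main} exceeds $1$ for $C\ge1$. The count $M=\#\{i:g_i>t_p\}$ is binomial with parameters $p$ and $\Phi(-t_p)=\lambda_p/p$.

Given a set $D$ of integers, let $B$ consist of the vectors $\vz\in[0,2]^p$ that have no coordinate equal to $1$ and satisfy $\#\{i:z_i>1\}\in D$. If $E$ occurs and $\vz^\circ\in B$, then $\vz^*=\vz^\circ$ and hence $N_e\in D$. If $G$ occurs and $M\in D$, then $K<n$ and $\tz\in B$. Proposition~\ref{prop:law} therefore gives
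\[
\P(N_e\in D)\ge\P(E,\ \vz^\circ\in B)=\P(K<n,\ \tz\in B)\ge\P(M\in D)-\P(G^c).
\]
As $D$ is arbitrary, $\dTV(N_e,M)\le\P(G^c)$. By \eqref{eq:lecam}, $\dTV(M,\mathscr P(\lambda_p))\le\lambda_p^2/p\le\lambda_p/\sqrt p$. Adding these bounds and applying Proposition~\ref{prop:G} proves Theorem~\ref{thm:main}.\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:PT}}

Suppose that $E$ occurs. If $\vz^\circ\in[0,1)^p$, then $N_e=0$. Conversely, if $N_e=0$, then $\vz^*\in[0,1]^p$. In that case $\vz^*$ is a local minimizer of the convex problem \eqref{eq:nnls}, so it equals $\vz^\circ$. Thus
\[
\P\big(E,\ \vz^\circ\in[0,1)^p\big)\le\Pc\le\P\big(E,\ \vz^\circ\in[0,1]^p\big)+\P(E^c).
\]
Taking $B=\R^p$ in \eqref{eq:law} shows that $\P(E^c)=\P(K\ge n)$. With $\eps=C_0\sqrt{(\log p)/p}$, Propositions~\ref{prop:law} and~\ref{prop:conc} now yield
\begin{equation}\label{eq:sandwich}
\Phi\big((1-\eps)s_p\big)^p-\frac4p\le\Pc\le\Phi\big((1+\eps)s_p\big)^p+\frac4p .
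\end{equation}
Note that $s_p^2=2\alpha_p\log p$. If $0<\alpha^*<\infty$, then $s_p\to\infty$ and $\eps s_p^2\to0$, so \eqref{eq:mills} gives
\[
p\,\Phi\big(-(1\pm\eps)s_p\big)=(1+o(1))\frac{p^{1-\alpha_p}}{\sqrt{4\pi\alpha_p\log p}} .
\]
This tends to $0$ if $\alpha^*>1$, to $\infty$ if $\alpha^*<1$, and to $e^{-x}$ under \eqref{eq:window}. Both bounds in \eqref{eq:sandwich} then tend to $1$, $0$ and $e^{-e^{-x}}$, respectively. The cases $\alpha^*\in\{0,\infty\}$ follow because both bounds increase with $s_p$.\hfill$\blacksquare$

\section{The Exact Law}\label{sec:law}

Let $\va_1,\dots,\va_p$ be the columns of $\mA$. For $S\subset\{1,\dots,p\}$, let $\mA_S$ be the submatrix with columns in $S$, and let $\vg_S=(g_i)_{i\in S}$. After discarding a null set, every $\mA_S$ with $|S|<n$ has linearly independent columns whose span does not contain $\vw$.

\subsection{Least Squares on a Fixed Support}

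\begin{lem}\label{lem:ols}
If $|S|=k$ with $1\le k<n$, then $\vu=(\mA_S^\T\mA_S)^{-1}\mA_S^\T\vw$ has the same law as $\vg_S/T_k$.
\end{lem}

\begin{IEEEproof}
For a fixed orthogonal $k\times k$ matrix $\mQ$, replacing $\mA_S$ by $\mA_S\mQ$ preserves the law of $(\mA_S,\vw)$ and replaces $\vu$ by $\mQ^\T\vu$. So the law of $\vu$ is rotation invariant, as is that of $\vg_S/T_k$. The characteristic function of such a law is determined by the law of the first coordinate. It is therefore enough to compare first coordinates.

Let $\vv$ be the component of the first column of $\mA_S$ orthogonal to the other $k-1$ columns. Conditioning on those columns shows that $p\|\vv\|^2\sim\chi^2_{n-k+1}$, so $\|\vv\|/\sigma_p$ has the law of $T_k$. The residual $\vw-\mA_S\vu$ is orthogonal to the column span of $\mA_S$, which contains $\vv$. Hence $\vv^\T\vw=\vv^\T\mA_S\vu=\|\vv\|^2u_1$, that is,
\[
u_1=\frac{\xi}{\|\vv\|/\sigma_p},\qquad\text{where }\xi=\frac{\vv^\T\vw}{\sigma_p\|\vv\|}.
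\]
Given $\mA_S$, the variable $\xi$ is standard normal. It is thus independent of $\vv$, and the lemma follows.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:law}}

Fix $S$ with $|S|=k<n$. Let $\vz^S\in\R^p$ equal the vector $\vu$ of Lemma~\ref{lem:ols} on $S$ and zero elsewhere, with $\vz^\emptyset=\boldsymbol0$. The residual $\vr^S=\vw-\mA\vz^S$ is nonzero and orthogonal to the columns in $S$. Define
\[
E_S=\{z_i^S>0\text{ for all }i\in S\}\cap\{\va_j^\T\vr^S<0\text{ for all }j\notin S\}.
\]
For every $\vz\in[0,\infty)^p$, expanding the square gives
\[
\|\vw-\mA\vz\|^2-\|\vr^S\|^2=\|\mA(\vz-\vz^S)\|^2+2\sum_{j\notin S}z_j\,\big(-\va_j^\T\vr^S\big).
\]
On $E_S$, every term on the right is nonnegative. If all vanish, then $\vz$ is zero outside $S$, and so $\vz=\vz^S$ because $\mA_S$ has independent columns. Thus, on $E_S$, the vector $\vz^S$ is the unique minimizer of \eqref{eq:nnls}. Its support is exactly $S$, so the events $E_S$ are disjoint. Let $E=\bigcup_{|S|<n}E_S$.

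Both $\vz^S$ and $\vr^S$ are functions of $(\mA_S,\vw)$. Given this pair, the $p-k$ variables $\va_j^\T\vr^S$, $j\notin S$, are independent centered Gaussians of positive variance. They are all negative with probability $2^{-(p-k)}$. Let $\tz^S$ equal $\vg_S/T_k$ on $S$ and zero elsewhere. Then
\begin{align*}
\P(E_S,\ \vz^\circ\in B)
&=2^{-(p-k)}\,\P\big(z^S_i>0\text{ for all }i\in S,\ \vz^S\in B\big)\\
&=2^{-(p-k)}\,\P\big(g_i>0\text{ for all }i\in S,\ \tz^S\in B\big)\\
&=\P\big(\{i:g_i>0\}=S,\ \tz\in B\big).
\end{align*}
The second equality is Lemma~\ref{lem:ols}, and is trivial for $S=\emptyset$. For the third, the event $\{g_j\le0\text{ for all }j\notin S\}$ has probability $2^{-(p-k)}$ and is independent of $(\vg_S,T_k)$, while $\tz=\tz^S$ whenever $\{i:g_i>0\}=S$. Summing over all $S$ with $|S|<n$ gives \eqref{eq:law}.\hfill$\blacksquare$

\section{Asymptotic Estimates}\label{sec:est}

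The two remaining proofs involve only the independent variables $g_i$ and $h_j$. Throughout, $p$ is large.

\subsection{Proof of Proposition~\ref{prop:conc}}

Let $m=n-p/2$, so that $m\ge\kappa p$, and let $d=n-K+1$. By \eqref{eq:hoeff}, $|K-p/2|\le\sqrt{p\log p}$ with probability at least $1-2/p^2$. Condition on such a value of $K$. Then $d/m=1+O(\sqrt{(\log p)/p})$. In particular $d\ge\kappa p/2\ge2$, so $K<n$. By \eqref{eq:model},
\[
\frac{T_K^2}{s_p^2}=\frac dm\cdot\frac1d\sum_{j=1}^dh_j^2 .
\]
The $h_j$ are independent of $K$. By \eqref{eq:chi}, the last average is within $4\sqrt{(\log p)/(\kappa p)}$ of $1$ with conditional probability at least $1-2/p$. Taking square roots completes the proof.\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:G}}

Write $t=t_p$. Since $t$ may be arbitrarily large, we compare it with the number $\rho<t$ defined by $p\,\Phi(-\rho)=1+\lambda_p$. We have $1/p\le\Phi(-\rho)\le1/(\sqrt p\log p)$, so \eqref{eq:mills} gives
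\[
\sqrt{\log p}\le\rho\le\sqrt{2\log p},\qquad\varphi(\rho)\le2\rho\,\Phi(-\rho),
\]
and also
\begin{equation}\label{eq:far}
\Phi(-\sqrt3\,t)\le e^{-3\rho^2/2}\le p^{-3/2}.
\end{equation}
By \eqref{eq:ts} and \eqref{eq:far}, $t/s_p=1+O(p^{-3/2})$. Proposition~\ref{prop:conc} thus provides a constant $C_1$ such that, with $\eps=C_1\sqrt{(\log p)/p}$, the first of the following three conditions fails with probability at most $4/p$:
\begin{enumerate}[label=(\roman*)]
\item $K<n$ and $|T_K-t|\le\eps t$;
\item $g_i\le\sqrt3\,t$ for all $i$;
\item $|g_i-t|>\eps t$ for all $i$.
\end{enumerate}
Together they imply $G$. Indeed, (i) and (ii) give $\widetilde z_i\le\sqrt3/(1-\eps)\le2$. By (i) and (iii), $g_i>T_K$ when $g_i>t$, and $g_i<T_K$ when $g_i\le t$.

By \eqref{eq:far} and a union bound, (ii) fails with probability at most $p^{-1/2}$. Condition (iii) fails with probability at most
\[
2p\eps t\,\varphi\big((1-\eps)t\big)
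\le2p\eps\rho\,\varphi\big((1-\eps)\rho\big)
\le2p\eps\rho\,\varphi(\rho)\,e^{\eps\rho^2}
\le4\eps\rho^2e^{\eps\rho^2}(1+\lambda_p),
\]
where the first inequality holds because $x\varphi(x)$ decreases on $[1,\infty)$. Finally, $\eps\rho^2\le2C_1p^{-1/2}\log^{3/2}p\le1$. Adding the three failure probabilities proves the proposition.\hfill$\blacksquare$

\section{Conclusion}

When errors are rare, the box-relaxation decoder reduces to nonnegative least squares, whose law under a Gaussian channel can be computed by summing over supports. The Poisson and Gumbel limits of Hu and Lu then become the familiar limits for exceedances and maxima of independent Gaussian variables. The factor $2^{-(p-k)}$ in that computation uses only that the columns are independent, symmetric and have densities. Gaussianity is essential only in Lemma~\ref{lem:ols}, so an extension to other such ensembles would require a substitute for that lemma, which concerns ordinary least squares.

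\appendices

\section{The Scalar Problem}\label{app:tau}

Differentiating \eqref{eq:F} gives
\[
2F_p'(\tau)=\delta_p-\frac12-\frac{\sigma_p^2}{\tau^2}+\eta\Big(\frac2\tau\Big),\qquad
\eta(a)=\int_a^\infty(x^2-a^2)\varphi(x)\,dx=\int_a^\infty2x\,\Phi(-x)\,dx,
\]
where the last equality is an integration by parts. The function $\eta$ is decreasing, with $\eta(0)=\frac12$, and \eqref{eq:mills} gives $0\le\eta(a)\le2\Phi(-a)$. Hence $2F_p'$ increases strictly from $-\infty$ to $\delta_p$, and its only zero is the unique minimizer $\tau_p$. The equation $F_p'(\tau_p)=0$ reads $\sigma_p^2t_p^2=\delta_p-\frac12+\eta(2t_p)$. Dividing by $\delta_p-\frac12\ge\kappa$, we obtain
\begin{equation}\label{eq:ts}
1\le\frac{t_p^2}{s_p^2}\le1+\frac2\kappa\,\Phi(-2t_p).
\end{equation}

\section{Standard Inequalities}\label{app:std}

The Gaussian tail satisfies \cite[Proposition~2.1.2]{versh}
\begin{equation}\label{eq:mills}
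\Big(\frac1x-\frac1{x^3}\Big)\varphi(x)\le\Phi(-x)\le\frac{\varphi(x)}x,\qquad x>0.
\end{equation}
For $K\sim\mathrm{Bin}(p,\frac12)$, Hoeffding's inequality \cite{hoeff} states that
\begin{equation}\label{eq:hoeff}
\P(|K-p/2|\ge u)\le2e^{-2u^2/p},\qquad u>0.
\end{equation}
A chi-square variable with $d$ degrees of freedom satisfies \cite[Example~2.11]{wain}
\begin{equation}\label{eq:chi}
\P(|\chi_d^2/d-1|\ge u)\le2e^{-du^2/8},\qquad0<u<1.
\end{equation}
Le Cam's form of the law of small numbers \cite{lecam} is
\begin{equation}\label{eq:lecam}
\dTV\big(\mathrm{Bin}(p,q),\mathscr P(pq)\big)\le pq^2,\qquad0\le q\le1.
\end{equation}

\end{document}
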